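\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title{Exact long time behavior of a regime switching Ornstein--Uhlenbeck process from a single cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear diffusions whose coefficients follow a Markov chain are among the few regime switching models with an explicit limit law. Lindskog and Pal Majumder showed that, for an ergodic chain on a countable state space and a drift that is attractive on average, the limit is a scale mixture of Gaussians described by the equation $V\eqd AV+B$. We give a short proof of their theorem under the same assumptions. The process is started so that its law repeats when the chain first returns to a state $j$. Averaging over this one cycle gives the stationary distribution, whose component in state $j$ is read off from the first holding interval. The proof uses neither time reversal nor sums over a random number of cycles. It also gives convergence in total variation when the noise is not identically zero, and the weak limit for L\'evy noise.
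\end{abstract}

\section{Introduction}

In finance, insurance and population biology, the parameters of a model are often made to depend on an environment that changes at random times. The monographs \cite{MY} and \cite{YZ} develop the theory of such regime switching models, including general criteria for stability. These criteria rarely identify the limiting distribution, so the cases where it can be found are of particular interest.

We consider the basic linear case,
\begin{equation}\label{model}
dY_t=-a(X_t)Y_t\,dt+b(X_t)\,dW_t .
\end{equation}
Here $X$ is an ergodic Markov chain on a countable set $S$ with stationary distribution $\pi$, $W$ is an independent standard Brownian motion, and $a,b:S\to\R$. For finite $S$, Guyon, Iovleff and Yao \cite{GIY} proved ergodicity under the condition $E_\pi a(\cdot):=\sum_k\pi_ka(k)>0$. The tails of the stationary law were studied in \cite{SY} and \cite{BGM}, and recently for models with jumps in \cite{AlBe}. For countable $S$, with $a$ and $b$ possibly unbounded, Lindskog and Pal Majumder \cite[Theorem 1]{LP} determined the limit law of $(Y_t,X_t)$ explicitly. This main theorem of \cite{LP} is our subject. Their separate results for $E_\pi a(\cdot)\le0$ are not treated here.

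We know of two earlier approaches. The proof in \cite[Sections 6.1--6.5]{LP} conditions on $X_t=j$ and cuts $[0,t]$ at the entrances to $j$. It then needs a limit theorem for an affine recursion run for a random number of cycles. It must also show that this recursion is asymptotically independent of $X_t$ and of the time since the last entrance, for which a condition of Anscombe type is introduced. A Feller argument finally shows that the limit is stationary. This approach is extended to semi-Markov environments in \cite{PM}.

The second approach reverses time, as Brandt \cite{Br} did for discrete recursions. For a much larger class of processes, Behme and Sideris \cite[Theorem 3.3]{BS2} express the stationary law as an exponential functional of a dual Markov additive process. Convergence criteria for such functionals are given in \cite{BS1}, building on \cite{AlBu}. To reach the theorem of \cite{LP} this way, one must introduce the reversed chain and match its cycles with those of $X$, since both the hypothesis and the conclusion concern forward cycles. One must then still pass to an arbitrary initial state.

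Our proof constructs the stationary law directly from one forward cycle. The fixed-point equation in the theorem says that a certain initial law, with $X_0=j$, recurs at the first return of $X$ to $j$. The mean occupation measure of that cycle is therefore stationary. Most of this measure is complicated, but its part on $\R\times\{j\}$ comes only from the first holding interval, where the coefficients are constant. Since there is at most one stationary law, every $j$ produces the same measure, and each component can be computed from the cycle in which it is simplest.

The tools are classical. Building an invariant measure from a cycle is the construction of Khasminskii \cite[Chapter 4]{Kh}, used for switching jump diffusions in \cite[Section 4]{CCTY}. Solutions driven by the same chain and the same noise are compared in \cite{BGM}. The series solution of the fixed-point equation is found in \cite{Ve}, and its use at return times of $X$ is taken from \cite{LP}. Our contribution is to combine these so that the explicit formula needs no asymptotic analysis of cycles. Apart from textbook facts on Markov chains and Brownian motion, everything used is proved below.

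Section \ref{sec_prel} fixes notation and lists those facts. Section \ref{sec_stable} states the theorem and two further consequences of the argument, and Section \ref{sec_proofs} contains the proofs.

\section{Preliminaries and model assumptions}\label{sec_prel}

We write $\mathcal L(\cdot)$ for a law, $\indep$ for independence, $\nu f$ for $\int f\,d\nu$, and $\log^+x$ for $\log\max(x,1)$. The set $S$ is countable, has at least two points, and carries the discrete metric.

\begin{Assumption}\label{as1}
The right-continuous $S$-valued process $X$ satisfies the following.
\begin{enumerate}[(a)]
\item $X$ is a Markov chain, independent of $W$, with constant rates $\lambda_{ij}$ and $q_j:=-\lambda_{jj}=\sum_{k\ne j}\lambda_{jk}<\infty$.
\item $X$ is irreducible and ergodic: from any initial state, $\mathcal L(X_t)$ converges weakly to the stationary distribution $\pi$.
\end{enumerate}
\end{Assumption}

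Such a chain is positive recurrent and jumps finitely often in bounded intervals. We use three standard facts; see \cite[Chapter 8]{Bre}.
\begin{itemize}
\item[(F1)] For any initial law, $\sum_k|P[X_t=k]-\pi_k|\to0$. This is ergodicity combined with Scheff\'e's lemma.
\item[(F2)] For any initial law and any $\pi$-integrable $a$, $t^{-1}\int_0^ta(X_s)\,ds\to E_\pi a(\cdot)$ a.s.
\item[(F3)] If $X_0=j$, the first jump time $T$ is $\operatorname{Exp}(q_j)$ distributed and the return time $\tau:=\inf\{t>T:X_t=j\}$ has finite mean. The successive return times $\tau=\tau_1<\tau_2<\cdots$ cut the path into i.i.d.\ cycles.
\end{itemize}

Set
\[
\Phi_t:=e^{-\int_0^ta(X_r)dr},\qquad Q_t:=\int_0^tb^2(X_s)e^{-2\int_s^ta(X_r)dr}ds .
\]
The solution of \eqref{model} is
\begin{equation}\label{sol}
Y_t=\Phi_tY_0+G_t,\qquad G_t:=\Phi_t\int_0^t\Phi_s^{-1}b(X_s)\,dW_s .
\end{equation}
We write $\xi_t:=(Y_t,X_t)$ and allow $\xi_0$ to be random. This means that, given $\xi_0=(y,k)$, the chain starts from $k$ and $W$ is an independent Brownian motion. Given $(Y_0,X)$, the process $G$ is centered Gaussian and $G_t$ has variance $Q_t$.

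The process $\xi$ is Markov, with transition semigroup denoted by $(\bP_t)_{t\ge0}$. The Markov property holds at $\tau$ as well. Indeed, $X$ starts afresh at $\tau$, and conditioning on $X$ shows that $W_{\tau+\cdot}-W_\tau$ is a Brownian motion independent of $(Y_0,X,W_{\cdot\wedge\tau})$.

The limit laws will be described by the fixed-point equation
\begin{equation}\label{fp}
V\eqd AV+B,\qquad V\indep(A,B).
\end{equation}

\section{The stable regime}\label{sec_stable}

For $j\in S$, let $(A_j,B_j)$ have the law of $(\Phi_\tau^2,Q_\tau)$ when $X_0=j$:
\[
(A_j,B_j)\eqd\Big(e^{-2\int_0^\tau a(X_s)ds},\ \int_0^\tau b^2(X_s)e^{-2\int_s^\tau a(X_r)dr}ds\Big).
\]
In \cite{LP} these integrals run between the first two entrances to $j$, which gives the same law by the strong Markov property. The stability assumption of \cite{LP} then reads as follows.

\begin{Assumption}\label{as2}
The coefficients satisfy the following.
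\begin{enumerate}[(a)]
\item $E_\pi|a(\cdot)|<\infty$ and $E_\pi a(\cdot)>0$.
\item $E\log^+B_j<\infty$ for every $j\in S$.
\end{enumerate}
\end{Assumption}

\begin{Theorem}[{Lindskog and Pal Majumder \cite{LP}}]\label{main}
Let Assumptions \ref{as1} and \ref{as2} hold. For each $j\in S$, equation \eqref{fp} with $(A,B)=(A_j,B_j)$ has a solution $V_j^*\ge0$, unique in law. Take $V_j^*$, $T^j\sim\operatorname{Exp}(q_j)$ and $N\sim\operatorname{N}(0,1)$ independent, and put
\[
V_j:=b^2(j)\int_0^{T^j}e^{-2a(j)(T^j-s)}ds+e^{-2a(j)T^j}V_j^*,\qquad Z_j:=\sqrt{V_j}\,N .
\]
Then, for every initial distribution,
\begin{equation}\label{limit}
(Y_t,X_t)\stackrel{d}{\to}\Big(\sum_{j\in S}1_{\{U=j\}}Z_j,\ U\Big)\quad\text{as }t\to\infty,
\end{equation}
where $U\sim\pi$ and $U\indep(Z_j)_{j\in S}$. The limit law is the unique stationary distribution of $(Y,X)$.
\end{Theorem}

\begin{remark}
The proof treats one state at a time. If Assumption \ref{as2}(b) is known for a single $j$, it still gives a unique stationary distribution, convergence to it, and the formula for its component in that state.
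\end{remark}

Changing one inequality in the proof strengthens the mode of convergence.

\begin{Corollary}\label{corTV}
If, in addition, $b$ is not identically zero, then the convergence in \eqref{limit} holds in total variation.
\end{Corollary}

The argument also applies to other noises. Let $c:S\to\R$, let $L$ be a L\'evy process independent of $X$, and consider
\begin{equation}\label{levy}
dY_t=\big(c(X_t)-a(X_t)Y_t\big)dt+b(X_{t-})\,dL_t .
\end{equation}
The solution is $Y_t=\Phi_tY_0+H_t$, where $H_t:=\Phi_t\int_0^t\Phi_s^{-1}\big(c(X_s)\,ds+b(X_{s-})\,dL_s\big)$.

\begin{Corollary}\label{corLevy}
Let Assumptions \ref{as1} and \ref{as2}(a) hold, and suppose that $E[\log^+|H_\tau|\mid X_0=j]<\infty$ for every $j$. Then the solution of \eqref{levy} satisfies \eqref{limit} with
\[
Z_j:=e^{-a(j)T^j}Z_j^*+\int_0^{T^j}e^{-a(j)(T^j-s)}\big(c(j)\,ds+b(j)\,dL_s\big).
\]
Here $T^j$, $L$ and $Z_j^*$ are independent, and $\mathcal L(Z_j^*)$ is the unique solution of \eqref{fp} with $(A,B)$ distributed as $(\Phi_\tau,H_\tau)$ when $X_0=j$.
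\end{Corollary}

For $c=0$ this is the L\'evy extension noted in \cite[Section 3]{LP}. For $b=0$ and $Y_0=0$ it gives the limit of $\int_0^tc(X_s)e^{-\int_s^ta(X_r)dr}ds$ found in \cite[Corollary 1]{LP}.

\section{Proofs}\label{sec_proofs}

Assumptions \ref{as1} and \ref{as2}(a) are in force throughout. By (F2), for any initial law,
\begin{equation}\label{decay}
t^{-1}\log\Phi_t\to-E_\pi a(\cdot)<0\quad\text{a.s.}
\end{equation}

\subsection{Proof of Theorem \ref{main}}

We use two lemmas, which are proved in the next two subsections.

\begin{Lemma}\label{lemFP}
Let $X_0=j$ and $p>0$. If $A\eqd\Phi_\tau^p$ and $E\log^+|B|<\infty$, then \eqref{fp} has a solution, unique in law. It is nonnegative if $B\ge0$.
\end{Lemma}

\begin{Lemma}\label{lemConv}
If $\mu$ is a stationary distribution of $\xi$, then $\nu\bP_t\to\mu$ weakly for every initial law $\nu$. In particular, $\mu$ is the only stationary distribution, and its $S$-marginal is $\pi$.
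\end{Lemma}

Fix $j\in S$. Lemma \ref{lemFP} with $p=2$ provides $V_j^*$. Start the process from
\[
X_0=j,\qquad Y_0=\sqrt{V_j^*}\,N,
\]
with $V_j^*$, $N$, $X$ and $W$ independent.

\medskip\noindent\textbf{Step 1: the law repeats after one cycle.}
By \eqref{sol},
\begin{equation}\label{gauss}
\mathcal L(Y_s\mid V_j^*,X)=\operatorname{N}\big(0,\ \Phi_s^2V_j^*+Q_s\big),\qquad s\ge0 .
\end{equation}
Since $\tau$ is a function of $X$, we may take $s=\tau$. The fixed-point equation says that $\Phi_\tau^2V_j^*+Q_\tau\eqd V_j^*$, so $Y_\tau\eqd Y_0$. As $X_\tau=j$, we get $\xi_\tau\eqd\xi_0$.

\medskip\noindent\textbf{Step 2: the average over the cycle is stationary.}
Put $m:=E\tau\in(0,\infty)$ and define a probability measure $\mu$ on $\R\times S$ by
\[
\mu f:=\frac1m\,E\int_0^\tau f(\xi_s)\,ds,\qquad f\text{ bounded and measurable}.
\]
The event $\{\tau>s\}$ is determined by the path up to time $s$. The Markov property at $s$ therefore gives
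\[
m\,\mu\bP_tf=\int_0^\infty E\big[1_{\{\tau>s\}}f(\xi_{s+t})\big]ds=E\int_t^{\tau+t}f(\xi_s)\,ds .
\]
Since $\int_t^{\tau+t}-\int_0^\tau=\int_\tau^{\tau+t}-\int_0^t$, the Markov property at $\tau$ and Step 1 yield
\[
m\,(\mu\bP_tf-\mu f)=\int_0^t\Big(E\big[\bP_sf(\xi_\tau)\big]-E\big[\bP_sf(\xi_0)\big]\Big)ds=0 .
\]
Thus $\mu$ is stationary. By Lemma \ref{lemConv}, it is the limit law from every initial distribution, it has $S$-marginal $\pi$, and \emph{it does not depend on $j$}.

\medskip\noindent\textbf{Step 3: the component in state $j$.}
For $s<\tau$, we have $X_s=j$ exactly when $s<T$. On the event $\{T>s\}$, which has probability $e^{-q_js}$ and is independent of $V_j^*$, the variance in \eqref{gauss} equals
\[
v(s):=b^2(j)\int_0^se^{-2a(j)(s-r)}dr+e^{-2a(j)s}V_j^* .
\]
By definition $V_j=v(T^j)$. Hence, for every Borel set $D\subset\R$,
\begin{equation}\label{slice}
\begin{aligned}
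m\,\mu(D\times\{j\})&=\int_0^\infty P[Y_s\in D,\ T>s]\,ds\\
&=\int_0^\infty e^{-q_js}P\big[\sqrt{v(s)}\,N\in D\big]ds=\frac{1}{q_j}P[Z_j\in D].
\end{aligned}
\end{equation}
Taking $D=\R$ gives $m\pi_j=1/q_j$, so $\mu(D\times\{j\})=\pi_jP[Z_j\in D]$. Since $j$ was arbitrary and $\mu$ does not depend on it, $\mu$ is the law of the right-hand side of \eqref{limit}. \hfill$\square$

\subsection{Proof of Lemma \ref{lemFP}}

This is the usual series argument \cite{Ve}. Let $(\alpha_n,\beta_n)_{n\ge1}$ be i.i.d.\ copies of $(A,B)$, and put $\Pi_n:=\alpha_1\cdots\alpha_n$ and $\Pi_0:=1$. By (F3), the sequence $(\Pi_n)_{n\ge1}$ has the law of $(\Phi_{\tau_n}^p)_{n\ge1}$, and $\tau_n/n\to E\tau$ a.s. So \eqref{decay} gives $\lim_n\Pi_n^{1/n}<1$ a.s. For every $\varepsilon>0$ we have $\sum_nP[\log^+|\beta_n|>\varepsilon n]<\infty$, whence $\limsup_n|\beta_n|^{1/n}\le1$ a.s.\ by the Borel--Cantelli lemma. By the root test,
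\[
V:=\sum_{n\ge1}\Pi_{n-1}\beta_n
\]
converges a.s. Splitting off the first term shows that $V$ solves \eqref{fp}, and $V\ge0$ if $B\ge0$. If $V'$ is any solution, taken independent of the pairs, then $n$ iterations of \eqref{fp} give $V'\eqd\sum_{k=1}^n\Pi_{k-1}\beta_k+\Pi_nV'$. The right-hand side tends to $V$ a.s., so $V'\eqd V$. \hfill$\square$

\subsection{Proof of Lemma \ref{lemConv}}

It suffices to test weak convergence on functions with $|f|\le1$ and $|f(y,k)-f(y',k)|\le|y-y'|$, since every bounded Lipschitz function is a multiple of one of these. Let $\xi_0\sim\nu$ and write $\nu_k:=\nu(\R\times\{k\})$. By \eqref{sol}, \eqref{decay} and dominated convergence,
\begin{equation}\label{forget}
\begin{aligned}
\Big|\nu\bP_tf-\sum_k\nu_k\bP_tf(0,k)\Big|
&=\big|E\big[f(\Phi_tY_0+G_t,X_t)-f(G_t,X_t)\big]\big|\\
&\le E\min\big(2,\Phi_t|Y_0|\big)\to0 .
\end{aligned}
\end{equation}
For any two initial laws $\nu$ and $\nu'$, it follows that
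\begin{equation}\label{two}
\limsup_{t\to\infty}|\nu\bP_tf-\nu'\bP_tf|\le\sum_k|\nu_k-\nu'_k| .
\end{equation}
Replace $\nu,\nu'$ by $\nu\bP_s,\nu'\bP_s$. The left-hand side does not change, while the right-hand side tends to $0$ as $s\to\infty$ by (F1). Hence the left-hand side is $0$, and the choice $\nu'=\mu$ gives $\nu\bP_tf\to\mu f$. Uniqueness follows by taking $\nu$ stationary, and (F1) identifies the marginal. \hfill$\square$

\subsection{Proof of Corollary \ref{corTV}}

Given $(Y_0,X)$, the variables $Y_t$ and $G_t$ are normal with the same variance $Q_t$, and their means differ by $\Phi_tY_0$. The standard normal density $\varphi$ satisfies $\int|\varphi(x-h)-\varphi(x)|\,dx\le|h|\int|\varphi'(x)|\,dx\le|h|$. So for every measurable $f$ with $|f|\le1$, the left-hand side of \eqref{forget} is at most
\[
E\min\big(2,|Y_0|/\sqrt{R_t}\big),\qquad R_t:=\Phi_t^{-2}Q_t=\int_0^tb^2(X_s)\Phi_s^{-2}ds,
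\]
where the minimum is read as $2$ if $R_t=0$. We have $R_t\to\infty$ a.s., because $\Phi_s\to0$ and $X$ spends infinite time in a state where $b\ne0$. The bound therefore tends to $0$, and it does not depend on $f$. Thus \eqref{two} holds with $\sup_{|f|\le1}$ inside the limit superior, and we conclude as in the proof of Lemma \ref{lemConv}. \hfill$\square$

\subsection{Proof of Corollary \ref{corLevy}}

The Markov property at fixed times and at $\tau$ holds as before, since $L$ has stationary independent increments and is independent of $X$. The proof of Lemma \ref{lemConv} applies with $H$ in place of $G$. Lemma \ref{lemFP} with $p=1$ provides $Z_j^*$. Start from $\xi_0=(Z_j^*,j)$ with $Z_j^*\indep(X,L)$. Then $Y_\tau=\Phi_\tau Z_j^*+H_\tau\eqd Y_0$, which replaces Step 1, and Step 2 is unchanged. On $\{T>s\}$,
\[
Y_s=e^{-a(j)s}Z_j^*+\int_0^se^{-a(j)(s-r)}\big(c(j)\,dr+b(j)\,dL_r\big).
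\]
The right-hand side is independent of $T$. Substituting it for $\sqrt{v(s)}\,N$ in \eqref{slice} completes the proof. \hfill$\square$

\end{document}
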